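\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Characterization of topological stability]{On the characterization of topological stability in zero-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homeomorphism of a Cantor space is topologically stable if and only if finite families of eventually periodic pseudo orbits can be shadowed jointly by heteroclinic orbits. The condition is necessary on a wider class of spaces, including closed smooth manifolds of dimension at least two. Mixing examples show that it does not follow from continuous shadowing and strict periodic shadowing, and they determine the possible sets of stable iterates. We also classify, up to conjugacy, the homeomorphisms of a Cantor space which are topologically stable in the strong sense. These results turn necessary conditions of Kawaguchi into characterizations.
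\end{abstract}

\maketitle

\section{Introduction}

Topological stability and shadowing both express that a dynamical system tolerates small errors, the former in the map and the latter in single orbits. Walters \cite{W} proved that an expansive homeomorphism with the shadowing property is topologically stable, and that stability implies shadowing on closed smooth manifolds of dimension at least two. Kawaguchi \cite{K} studied this relation in zero-dimensional spaces. He found necessary conditions for topological stability and for a stronger version of it, and characterized stability among the equicontinuous homeomorphisms of a Cantor space. In this paper, we characterize both kinds of stability for arbitrary homeomorphisms of a Cantor space.

We first fix the terminology. Let $(X,d)$ be a compact metric space and $\HH(X)$ its group of homeomorphisms. We write $d_{C^0}$ for the uniform distance between maps into $X$, and put
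\[D(f,g)=\max\{d_{C^0}(f,g),d_{C^0}(f^{-1},g^{-1})\}\]
for $f,g\in\HH(X)$. A homeomorphism $f$ is {\em topologically stable} if for each $\epsilon>0$ there is $\delta>0$ such that every $g\in\HH(X)$ with $D(f,g)<\delta$ admits a continuous $h:X\to X$ with $h\circ g=f\circ h$ and $d_{C^0}(h,id_X)<\epsilon$. A {\em Cantor space} is a non-empty, perfect, zero-dimensional compact metric space.

Let $\sigma$ denote the shift, $\sigma(x)_i=x_{i+1}$. A sequence $x\in X^\Z$ is a {\em $\delta$-pseudo orbit} of $f$ if $d(f(x_i),x_{i+1})\le\delta$ for all $i$. These sequences form a compact $\sigma$-invariant set $P(f,\delta)\subset X^\Z$. A point $z$ {\em $\epsilon$-shadows} $x$ if $d(f^i(z),x_i)\le\epsilon$ for all $i$. The {\em shadowing property} means that for each $\epsilon>0$ there is $\delta>0$ such that every $x\in P(f,\delta)$ is $\epsilon$-shadowed by some $z$. For the {\em continuous shadowing property}, $z$ must depend continuously on $x$ (see \cite{A,L}). For the {\em strict periodic shadowing property}, we consider only periodic $x$, and require $f^m(z)=z$ whenever $\sigma^m(x)=x$.

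Call a tuple {\em proper} if its entries are pairwise distinct. Following \cite{K}, $X$ has the {\em property*} if for each $\epsilon>0$ there is $\delta>0$ such that, for any $n$ and any proper $n$-tuples $(a_i)$, $(b_i)$ with $d(a_i,b_i)<\delta$ for all $i$, some $\phi\in\HH(X)$ with $D(\phi,id_X)<\epsilon$ sends each $a_i$ to $b_i$. Cantor spaces have this property \cite[Lemma 1.1]{K}, as do closed smooth manifolds of dimension at least two \cite[Lemma 10]{W}.

Kawaguchi proved that, on a perfect space with the property*, topological stability implies the shadowing and the strict periodic shadowing properties \cite[Theorem 1.1]{K}. We strengthen this conclusion by taking into account the connections between periodic pseudo orbits. For $p\in X$, let $W^s(p)$ and $W^u(p)$ be the sets of $z$ such that $d(f^n(z),f^n(p))\to0$ as $n\to+\infty$ and as $n\to-\infty$, respectively. A sequence $x\in X^\Z$ is {\em eventually periodic} if there are periodic sequences $x^-,x^+$ such that $x_{-i}=x^-_{-i}$ and $x_i=x^+_i$ for all large $i$. For a finite set $\A$ of such sequences, we define the finite set
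\[T(\A)=\{\sigma^n(x^-),\ \sigma^n(x^+):x\in\A,\ n\in\Z\}.\]

\begin{defi}
The set $\A$ is {\em jointly $\epsilon$-shadowed by $f$} if there is a map $p:T(\A)\to X$ with $p\circ\sigma=f\circ p$ such that every $x\in\A$ is $\epsilon$-shadowed by a point of
\[W^u(p(x^-))\cap W^s(p(x^+)).\]
We say that $f$ has the {\em heteroclinic shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that every finite set of eventually periodic $\delta$-pseudo orbits of $f$ is jointly $\epsilon$-shadowed by $f$. If this is required only for sets with at most $N$ elements, we speak of the property {\em of order $N$}.
\end{defi}

The property of order $1$ already implies the shadowing and the strict periodic shadowing properties (Lemma 2.1). Hence the following theorem contains \cite[Theorem 1.1]{K}.

\begin{thm}
Let $X$ be a perfect compact metric space with the property*. Then every topologically stable $f\in\HH(X)$ has the heteroclinic shadowing property.
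\end{thm}

Definition 1.1 deals with finitely many sequences at a time and asks for no continuity. Our second theorem shows that it nevertheless produces continuous semiconjugacies. For $g\in\HH(Y)$, we call $\phi:Y\to X$ {\em $\delta$-equivariant} if it is continuous and $d_{C^0}(f\circ\phi,\phi\circ g)\le\delta$, and {\em equivariant} if this holds with $\delta=0$.

\begin{thm}
Let $X$ be any compact metric space. For $f\in\HH(X)$, the following are equivalent.
\begin{itemize}
\item[(1)] $f$ has the heteroclinic shadowing property.
\item[(2)] For each $\epsilon>0$ there is $\delta>0$ such that, for every zero-dimensional compact metric space $Y$, every $g\in\HH(Y)$, and every $\delta$-equivariant $\phi:Y\to X$, there is an equivariant $h:Y\to X$ with $d_{C^0}(h,\phi)\le\epsilon$.
\end{itemize}
If $\dim X=0$, these conditions imply that $f$ is topologically stable.
\end{thm}

The two theorems together give the desired characterization. The equicontinuous case, in which strict periodic shadowing suffices, is \cite[Corollary 1.2]{K}.

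\begin{cor}
A homeomorphism of a Cantor space is topologically stable if and only if it has the heteroclinic shadowing property.
\end{cor}

Definition 1.1 is modeled on the {\em strong periodic point condition} of Salo and T\"orm\"a. They proved that a block map from a shift of finite type to a sofic shift has an equivariant continuous section exactly when the periodic points can be lifted consistently with the eventually periodic ones \cite[Theorem 1]{ST} (see also \cite{S}). The combinatorial step in the proof of Theorem 1.2 (Lemma 4.1) adapts their method, which combines markers with Ramsey's theorem. As $f$ need not be symbolic, this step gives only an approximate semiconjugacy, and we repeat it at infinitely many scales.

As an application, in dimension zero the expansiveness in Walters' theorem is needed only on the non-wandering set $\Omega(f)$.

\begin{cor}
Let $\dim X=0$. If $f\in\HH(X)$ has the shadowing property and $f|_{\Omega(f)}$ is expansive, then $f$ is topologically stable.
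\end{cor}

Next, we show that the condition in Corollary 1.1 cannot be replaced by the earlier shadowing properties. Put
\[S(f)=\{n\in\N:\text{$f^n$ is topologically stable}\},\]
where $\N=\{1,2,\dots\}$. Kawaguchi observed that odometers are unstable although they have the continuous shadowing property, and he constructed $f$ with $3\in S(f)$ and $1\notin S(f)$ \cite[Corollaries 1.1 and 1.3]{K}. In both cases the instability comes from the failure of strict periodic shadowing. The examples in the next theorem have no such obstruction.

\begin{thm}
Let $X$ be a Cantor space. For every $f\in\HH(X)$, the set $S(f)$ is closed under taking multiples. Conversely, for every $A\subset\N$ closed under taking multiples, there is $f\in\HH(X)$ with the following properties.
\begin{itemize}
\item[(1)] $f$ is topologically mixing.
\item[(2)] $f$ has the continuous shadowing property.
\item[(3)] $f$ has the heteroclinic shadowing property of order $N$ for every $N$. In particular, it has the strict periodic shadowing property.
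\item[(4)] $S(f)=A$.
\end{itemize}
\end{thm}

Taking $A=\emptyset$, we see that the converse of \cite[Theorem 1.1]{K} fails on Cantor spaces, even for mixing homeomorphisms. We also see that $\delta$ in Definition 1.1 has to be independent of the size of $\A$. For a single block map, the gap between lifting periodic points and having a section was shown in \cite[Example 5]{ST}. Our examples are inverse limits of shifts of finite type, as are all zero-dimensional systems with the shadowing property \cite{GM}.

We turn to the stronger notion of stability. Kawaguchi calls $f$ {\em topologically stable in the strong sense}, or {\em s-topologically stable}, if the map $h$ in the definition of topological stability can be taken surjective. He proved that such a homeomorphism of a Cantor space has the shadowing property and a finite non-wandering set \cite[Theorem 1.3]{K}. We determine these homeomorphisms completely.

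A periodic point $q$ is a {\em sink} if $d(f^n(x),f^n(q))\to0$ as $n\to\infty$, uniformly for $x$ in a neighborhood of $q$. A {\em source} is a sink of $f^{-1}$. We call $f$ a {\em source-sink homeomorphism} if $\Omega(f)$ is a finite set of sources and sinks. By a {\em diagram} we mean a non-empty finite bipartite graph $E\subset V^-\times V^+$ without isolated vertices, together with an automorphism preserving $V^-$ and $V^+$. Isomorphisms of diagrams must respect the two sides and the automorphisms. For a source-sink homeomorphism $f$ of a Cantor space, the diagram $\Gamma(f)$ has the sources as $V^-$, the sinks as $V^+$, the pairs $(p,q)$ with $W^u(p)\cap W^s(q)\ne\emptyset$ as edges, and $f$ as the automorphism.

\begin{thm}
Let $X$ be a Cantor space. For $f\in\HH(X)$, the following are equivalent.
\begin{itemize}
\item[(1)] $f$ is s-topologically stable.
\item[(2)] $f$ is a topological factor of every $g$ in some neighborhood of $f$ in $\HH(X)$.
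\item[(3)] $f$ is a source-sink homeomorphism.
\end{itemize}
Moreover, $f\mapsto\Gamma(f)$ induces a bijection from the conjugacy classes of such homeomorphisms onto the isomorphism classes of diagrams.
\end{thm}

In (2), the factor map is not assumed to be close to the identity. Theorem 1.4 has a symbolic counterpart in the work of Pavlov and Schmieding \cite{PS}. They showed that the isolated points are dense in the space of subshifts, and that each consists of finitely many orbits asymptotic to periodic orbits in both directions.

\begin{cor}
Let $X$ be a Cantor space. The s-topologically stable homeomorphisms are dense in $\HH(X)$ and form countably many conjugacy classes. There is a topologically stable $f\in\HH(X)$ with the shadowing property and $|\Omega(f)|=4$ which is not s-topologically stable.
\end{cor}

The paper is organized as follows. Section 2 collects preliminary facts. Theorem 1.1 is proved in Section 3, and Theorem 1.2 and Corollary 1.2 in Section 4. Section 5 contains the examples and the proof of Theorem 1.3. Theorem 1.4 and Corollary 1.3 are proved in Section 6.

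\section{Preliminaries}

We use the standard facts that $(\HH(X),D)$ is a complete metric space and a topological group, and that $d_{C^0}$ and $D$ induce the same topology on it (for the last one, see \cite[Lemma 2.1]{K}). Note also that equivariant maps send stable sets into stable sets and unstable sets into unstable sets. If $q$ is periodic, then $q$ is the only periodic point in $W^s(q)\cup W^u(q)$.

\subsection{{\it Eventually periodic pseudo orbits}}

A {\em $\delta$-chain} is a finite sequence $(x_i)_{i=0}^k$, $k\ge0$, with $d(f(x_i),x_{i+1})\le\delta$ for $0\le i<k$.

\begin{lem}
Let $f\in\HH(X)$ and $\delta,\epsilon>0$.
\begin{itemize}
\item[(1)] Every $\delta$-chain extends to an eventually periodic $\delta$-pseudo orbit.
\item[(2)] If $p$ is as in Definition 1.1, then $p(c)$ $\epsilon$-shadows $c$ for every $c\in T(\A)$.
\item[(3)] The heteroclinic shadowing property of order $1$ implies the shadowing property and the strict periodic shadowing property.
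\end{itemize}
\end{lem}

\begin{proof}
(1) Extend the chain in both directions by true orbits. By compactness, there are $k<m<n$ with $d(x_m,x_n)\le\delta$. From time $m$ on, repeat the block $x_m,\dots,x_{n-1}$. Treat the past in the same way.

(2) Since $p\circ\sigma=f\circ p$, it suffices to consider $c=x^\pm$ with $x\in\A$. Let $m$ be a period of $c$, and let $z$ be the shadowing point of $x$ in Definition 1.1. For each $i$, we have $f^{i\pm nm}(z)\to f^i(p(c))$ as $n\to\infty$, and $x_{i\pm nm}=c_i$ for large $n$. Thus $d(f^i(p(c)),c_i)\le\epsilon$.

(3) Let $\delta$ correspond to $\epsilon$. By (1), every finite segment of a $\delta$-pseudo orbit is $\epsilon$-shadowed, and so is the whole pseudo orbit by compactness. For a periodic $\delta$-pseudo orbit $c$, apply (2) to $\A=\{c\}$.
\end{proof}

\subsection{{\it Markers}}

Let $F$ be a finite set. For $y\in F^\Z$ and an interval $I$ of integers, $y_I$ is the word that $y$ carries on $I$. A word $w$ has {\em period} $k\ge1$ if $w_i=w_{i+k}$ whenever both sides are defined. We need the following form of Krieger's marker lemma \cite{Kr}.

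\begin{lem}
Let $2\le L\le K$ be integers. There are $r\ge0$ and sets $M(y)\subset\Z$, $y\in F^\Z$, with the following properties.
\begin{itemize}
\item[(1)] Whether $i\in M(y)$ depends only on the word $y_{[i-r,i+r]}$.
\item[(2)] Distinct elements of $M(y)$ differ by at least $L$.
\item[(3)] If $|i-m|\ge L$ for all $m\in M(y)$, then $y_{[i-K,i+K]}$ has a period less than $L$.
\end{itemize}
\end{lem}

\begin{proof}
List the words of length $2K+1$ with no period less than $L$ as $w^1,\dots,w^l$. At stage $j=1,\dots,l$, mark each $i$ with $y_{[i-K,i+K]}=w^j$ which is at distance at least $L$ from all integers marked at earlier stages. Let $M(y)$ be the set of marked integers. There are finitely many stages, which gives (1). Two occurrences of the same $w^j$ are at least $L$ apart, which gives (2). Property (3) holds by construction.
\end{proof}

\section{Proof of Theorem 1.1}

We shall realize a given finite set of eventually periodic pseudo orbits by heteroclinic orbits of a perturbation of $f$. The property* is used in the following form.

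\begin{lem}
Let $X$ have the property*. For $g\in\HH(X)$ and $\gamma>0$, there is $\eta(g,\gamma)>0$ such that, for any proper tuples $(a_i)$, $(b_i)$ of the same length with $d(g(a_i),b_i)<\eta(g,\gamma)$ for all $i$, some $g'\in\HH(X)$ with $D(g,g')<\gamma$ sends each $a_i$ to $b_i$.
\end{lem}

\begin{proof}
We have $D(g,\phi\circ g)<\gamma$ if $D(\phi,id_X)$ is small enough. Apply the property* to the tuples $(g(a_i))$ and $(b_i)$, and put $g'=\phi\circ g$.
\end{proof}

A heteroclinic orbit requires infinitely many corrections of this kind. For them to converge in $\HH(X)$, each must be small relative to the map already constructed. But the size of a correction is dictated by the last point of the orbit, which was chosen before that map. To avoid this difficulty, we build the perturbation as a composition of two homeomorphisms and correct them in turn.

\begin{lem}
Let $X$ be perfect and have the property*. For $f\in\HH(X)$ and $\beta>0$, there is $\delta>0$ such that every finite set $\A$ of eventually periodic $\delta$-pseudo orbits of $f$ is jointly $\beta$-shadowed by some $g\in\HH(X)$ with $D(f,g)<\beta$.
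\end{lem}

\begin{proof}
Take $\gamma>0$ such that $d_{C^0}(f,g)\le4\gamma$ implies $D(f,g)<\beta$, and put $\delta=\eta(f,\gamma)/3$. Take
\[0<\rho<\min\{\beta,\delta,\eta(id_X,\gamma)/2\}\]
such that $d(a,b)<\rho$ implies $d(f(a),f(b))<\delta$.

Given $\A$, fix an even $N\ge2$ such that $x_j=x^+_j$ and $x_{-j}=x^-_{-j}$ for all $x\in\A$ and $j\ge N/2$. Choose pairwise distinct points $p(c)$, $c\in T(\A)$, with $d(p(c),c_0)<\rho/2$. For $x\in\A$, put
\[q^x_i=\begin{cases}p(\sigma^{\lceil i/2\rceil}(x^+))&\text{if $i\ge N$},\\ p(\sigma^{\lceil i/2\rceil}(x^-))&\text{if $i\le-N$}.\end{cases}\]
Then $d(q^x_i,x_{\lceil i/2\rceil})<\rho/2$. We construct points $z^x_i$ ($x\in\A$, $i\in\Z$) and homeomorphisms $G_n$ ($n\ge N-1$) with the following properties.
\begin{itemize}
\item[(a)] $d(z^x_i,x_{\lceil i/2\rceil})<\rho$.
\item[(b)] $G_n(p(c))=p(\sigma(c))$ for even $n$, and $G_n(p(c))=p(c)$ for odd $n$.
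\item[(c)] $G_n(z^x_i)=z^x_{i+1}$ whenever $|i|\le n$ and $i\equiv n\pmod 2$.
\item[(d)] $D(G_n,G_{n+2})<2^{-n}\gamma$.
\end{itemize}
As $X$ is perfect, each new point can be chosen distinct from the $p(c)$ and from all points chosen before, and we always do so. Hence all tuples below are proper. As soon as $G_n$ is defined, we fix $0<\rho_n<\min\{\rho/2,2^{-n}\}$ such that, for all $a,b,q\in X$,
\begin{equation}\label{rho}
d(a,q)<\rho_n,\quad d(b,G_n(q))<\rho_n\quad\Longrightarrow\quad d(G_n(a),b)<\eta(G_n,2^{-n}\gamma).
\end{equation}

{\em Step $N-1$.} Choose $z^x_i$, $1-N\le i\le N$, satisfying (a). For odd $i$ with $|i|\le N-1$, we have $d(z^x_i,z^x_{i+1})<2\rho$. Lemma 3.1 gives $G_{N-1}$ with (b), (c), and $D(G_{N-1},id_X)<\gamma$.

{\em Step $N$.} For $i=-N$ and $i=N+1$, choose $z^x_i$ with $d(z^x_i,q^x_i)<\rho_{N-1}$. Then (a) holds. For even $i$ with $|i|\le N$, we have $d(f(z^x_i),z^x_{i+1})<2\delta+\rho<3\delta$. Each $c\in T(\A)$ is a $\delta$-pseudo orbit, so $d(f(p(c)),p(\sigma(c)))<3\delta$ as well. Lemma 3.1 gives $G_N$ with (b), (c), and $D(G_N,f)<\gamma$.

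{\em Step $n\ge N+1$.} For $i=-n$ and $i=n+1$, choose $z^x_i$ with
\[d(z^x_i,q^x_i)<\min\{\rho_{n-2},\rho_{n-1}\}.\]
Again (a) holds. Together with the preceding step, this gives $d(z^x_i,q^x_i)<\rho_{n-2}$ for $i\in\{-n,1-n,n,n+1\}$. By (b), we have $G_{n-2}(q^x_i)=q^x_{i+1}$ for $i=\pm n$. Thus \eqref{rho} yields
\[d(G_{n-2}(z^x_i),z^x_{i+1})<\eta(G_{n-2},2^{-(n-2)}\gamma)\qquad(i=\pm n).\]
All the other equalities required of $G_n$ in (b) and (c) already hold for $G_{n-2}$. So Lemma 3.1 gives $G_n$, and the construction is complete.

By (d) and completeness, the limits $g_0=\lim G_{2n}$ and $g_1=\lim G_{2n+1}$ exist in $\HH(X)$, with $D(g_0,f)\le2\gamma$ and $D(g_1,id_X)\le2\gamma$. Put $g=g_1\circ g_0$. Then $d_{C^0}(f,g)\le4\gamma$, so $D(f,g)<\beta$. By (b), $g\circ p=p\circ\sigma$, and by (c), $g^j(z^x_0)=z^x_{2j}$ for all $j\in\Z$. By (a), the $g$-orbit of $z^x_0$ $\beta$-shadows $x$. Finally,
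\[d(g^j(z^x_0),g^j(p(x^\pm)))=d(z^x_{2j},q^x_{2j})\to0\]
as $j\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Given $\epsilon>0$, take $0<\beta<\epsilon/2$ corresponding to $\epsilon/2$ in the definition of topological stability, and take $\delta$ from Lemma 3.2. Let $\A$ be a finite set of eventually periodic $\delta$-pseudo orbits. It is jointly $\beta$-shadowed by some $g$ with $D(f,g)<\beta$, by means of a map $p$ and points $z^x$, $x\in\A$. Take a continuous $h$ with $h\circ g=f\circ h$ and $d_{C^0}(h,id_X)<\epsilon/2$. The map $h\circ p$ and the points $h(z^x)$ show that $\A$ is jointly $\epsilon$-shadowed by $f$.
\end{proof}

\section{Proof of Theorem 1.2 and Corollary 1.2}

The following lemma improves pseudo orbits by a local rule. As explained in Section 1, the method is adapted from \cite{ST}.

\begin{lem}
Suppose that every finite set of eventually periodic $\delta$-pseudo orbits of $f$ is jointly $\epsilon$-shadowed by $f$. Let $F\subset X$ be finite and put $\Sigma=P(f,\delta)\cap F^\Z$. Then for every $\eta>0$ there is a continuous $\psi:\Sigma\to X$ such that
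\[d(\psi(y),y_0)\le2\epsilon\quad\text{and}\quad d(f(\psi(y)),\psi(\sigma(y)))\le\eta\]
for all $y\in\Sigma$.
\end{lem}

\begin{proof}
Take $0<\gamma\le\min\{\epsilon,\eta/2\}$ such that $d(a,b)<\gamma$ implies $d(f(a),f(b))\le\eta/2$. Fix a finite set $Q\subset X$ and a map $\kappa:X\to Q$ with $d(\kappa(a),a)<\gamma$ for all $a$.

\smallskip
{\em Step 1: a finite semigroup.} Let $w=w_0\cdots w_{l-1}$ be a non-empty word over $F$. A {\em path over $w$} from $q_0$ to $q_l$ is a sequence $(q_i)_{i=0}^l$ in $Q$ such that
\[d(q_i,w_i)\le2\epsilon\quad\text{and}\quad d(f(q_i),q_{i+1})\le\eta\qquad(0\le i<l).\]
Let $R(w)\subset Q\times Q$ be the set of pairs joined by a path over $w$. Then $R(ww')$ is the composition of the relations $R(w)$ and $R(w')$. Hence
\[\theta(w)=(w_0,R(w),w_{l-1})\]
is a homomorphism into a finite semigroup, with product $(a,R,b)(a',R',b')=(a,RR',b')$.

Fix $e\ge1$ such that the $e$-th power of every element of this semigroup is idempotent. By Ramsey's theorem, there is $L\ge2$ such that every word $w$ of length $L$ admits $0\le a<i<b\le L$ with
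\begin{equation}\label{ramsey}
\theta(w_{[a,i)})=\theta(w_{[i,b)})=\theta(w_{[a,b)}).
\end{equation}
(Color each pair $a<b$ by $\theta(w_{[a,b)})$ and take a monochromatic triangle.) Fix one such triple for each $w$. Put $K=e\cdot L!$.

\smallskip
{\em Step 2: use of the hypothesis.} Call a non-empty word $u$ a {\em loop} if $uu$ is a $\delta$-chain and $\theta(uu)=\theta(u)$. Let $u^\infty\in\Sigma$ be the periodic repetition of $u$, with a copy of $u$ starting at time $0$. Consider all triples $(u,w,v)$ such that $u,v$ are loops of length at most $K$, $w$ is a possibly empty word of length at most $2K+4L$, and $uwv$ is a $\delta$-chain. Let $\A$ be the finite set of the corresponding $\delta$-pseudo orbits
\[x=\cdots uuu\,w\,vvv\cdots,\]
where the part $wvvv\cdots$ starts at time $0$. Here $x^-=u^\infty$ and $\sigma^{|w|}(x^+)=v^\infty$. Take $p:T(\A)\to X$ as in Definition 1.1, and put $s(u)=\kappa(p(u^\infty))$ for each loop $u$ of length at most $K$.

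We claim that every triple as above satisfies
\begin{equation}\label{join}
(s(u),s(v))\in R(uwv).
\end{equation}
Let $z\in W^u(p(x^-))\cap W^s(p(x^+))$ be a point which $\epsilon$-shadows $x$. As $n\to\infty$,
\[f^{-n|u|}(z)\to p(u^\infty)\quad\text{and}\quad f^{|w|+n|v|}(z)\to p(v^\infty).\]
Consider the points $\kappa(f^i(z))$, $-n|u|\le i\le|w|+n|v|$, and replace the first by $s(u)$ and the last by $s(v)$. For large $n$, the term with index $i$ is still at distance less than $\gamma$ from $f^i(z)$ for every $i$. By the choice of $\gamma$, we obtain a path over $u^nwv^n$ from $s(u)$ to $s(v)$. Since $u$ and $v$ are loops, $R(u^nwv^n)=R(uwv)$. This proves \eqref{join}.

Next, suppose that $u=u_0\cdots u_{l-1}$ and $u'=u_1\cdots u_{l-1}u_0$ are both loops, with $l\le K$. Then $p((u')^\infty)=f(p(u^\infty))$, and $d(p(u^\infty),u_0)\le\epsilon$ by Lemma 2.1 (2). Therefore
\begin{equation}\label{rotate}
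(s(u),s(u'))\in R(u_0).
\end{equation}

\smallskip
{\em Step 3: cutting a pseudo orbit.} Let $y\in\Sigma$, and let $M(y)$ be given by Lemma 2.2. We define certain integers $i$, called {\em cuts}, each with an interval $[a_i,b_i)$ such that $a_i<i<b_i$.
\begin{itemize}
\item[(I)] For $m\in M(y)$, take the triple fixed in \eqref{ramsey} for the word $y_{[m,m+L)}$ and translate it by $m$. This gives a cut $i$ with $m\le a_i<i<b_i\le m+L$.
\item[(II)] Each $i$ with $|i-m|\ge K+L$ for all $m\in M(y)$ is a cut, with $a_i=i-K$ and $b_i=i+K$.
\end{itemize}
Put $u^{(i)}=y_{[i,b_i)}$. In both cases,
\begin{equation}\label{cut}
\theta(y_{[a_i,i)})=\theta(u^{(i)})=\theta(y_{[a_i,b_i)}).
\end{equation}
In case (I), this is \eqref{ramsey}. In case (II), $y_{[i-K,i+K]}$ has a period $k<L$. Both $y_{[a_i,i)}$ and $u^{(i)}$ then equal the $(K/k)$-th power of $y_{[i,i+k)}$, and $e$ divides $K/k$. This gives \eqref{cut}. Since $\theta$ records the last letter, \eqref{cut} shows that $u^{(i)}$ ends with $y_{i-1}$. Hence $u^{(i)}$ is a loop, of length at most $K$.

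Every integer is at distance less than $K+2L$ from a cut. Thus the cuts are unbounded in both directions, and consecutive cuts $i<j$ satisfy $j-i\le2K+4L$. We claim that they also satisfy
\begin{equation}\label{consecutive}
(s(u^{(i)}),s(u^{(j)}))\in R(y_{[i,j)}).
\end{equation}

Suppose that both are of type (II). No element of $M(y)$ lies between them, since it would give a cut between them. So all integers in $[i,j]$ are cuts of type (II), and $j=i+1$. As $y_{i+K}=y_i$, the claim follows from \eqref{rotate}.

Suppose that at least one is of type (I). The intervals $[m,m+L)$, $m\in M(y)$, are pairwise disjoint and miss the intervals of all cuts of type (II). Hence $b_i\le a_j$. With $w=y_{[b_i,a_j)}$, we have
\[y_{[i,j)}=u^{(i)}\,w\,y_{[a_j,j)}.\]
By \eqref{cut}, the words $y_{[a_j,j)}$ and $u^{(j)}$ have the same first letter and the same relation $R$. So $u^{(i)}wu^{(j)}$ is a $\delta$-chain, and $R(u^{(i)}wu^{(j)})=R(y_{[i,j)})$. The claim now follows from \eqref{join}.

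\smallskip
{\em Step 4: the map $\psi$.} For every word $w$ and every pair in $R(w)$, fix a path over $w$ joining that pair. Given $y\in\Sigma$, concatenate the paths fixed for \eqref{consecutive}. We get a sequence $(q_i(y))_{i\in\Z}$ in $Q$ with
\[d(q_i(y),y_i)\le2\epsilon\quad\text{and}\quad d(f(q_i(y)),q_{i+1}(y))\le\eta.\]
The construction commutes with translations, so $q_1(y)=q_0(\sigma(y))$. By Lemma 2.2 (1) and the bound on the gaps between cuts, $q_0(y)$ depends only on a fixed finite set of coordinates of $y$. Thus $\psi=q_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
(1)$\Rightarrow$(2). Given $\epsilon>0$, put $\epsilon_n=2^{-n}\epsilon/3$ for $n\ge1$. Let $0<\delta_n\le2^{-n}$ correspond to $\epsilon_n$ in Definition 1.1, and put $\delta=\delta_1/2$. Let $\phi_1=\phi:Y\to X$ be $\delta$-equivariant.

Suppose that a $\delta_n/2$-equivariant map $\phi_n$ is given. Since $\dim Y=0$, it can be uniformly approximated by continuous maps with finite image. So there is a $\delta_n$-equivariant $\phi'$ with finite image $F$ and $d_{C^0}(\phi',\phi_n)\le\epsilon_n$. Take $\psi$ from Lemma 4.1 for $\epsilon_n$, $\delta_n$, $F$, and $\eta=\delta_{n+1}/2$. Define
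\[\phi_{n+1}(y)=\psi\big((\phi'(g^i(y)))_{i\in\Z}\big).\]
This map is $\delta_{n+1}/2$-equivariant, and $d_{C^0}(\phi_{n+1},\phi_n)\le3\epsilon_n$. Hence $\phi_n$ converges uniformly to a continuous $h$ with $d_{C^0}(h,\phi)\le\epsilon$. Since $\delta_n\to0$, $h$ is equivariant.

(2)$\Rightarrow$(1). Let $\delta$ correspond to $\epsilon$ in (2), and let $\A$ be a finite set of eventually periodic $\delta$-pseudo orbits. Their terms form a finite set $F$. Apply (2) to $Y=P(f,\delta)\cap F^\Z$, $g=\sigma$, and $\phi(y)=y_0$. The map $p=h|_{T(\A)}$ and the points $h(x)$, $x\in\A$, are as required in Definition 1.1.

Finally, let $\dim X=0$. If $D(f,g)<\delta$, then $id_X$ is a $\delta$-equivariant map from $(X,g)$ to $(X,f)$. So (2) implies that $f$ is topologically stable.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Let $\epsilon>0$ be so small that two points of $\Omega(f)$ coincide whenever their orbits stay within $2\epsilon$ of each other. Take $\delta$ from the shadowing property. For a $\delta$-pseudo orbit $c$ of period $m$, the points which $\epsilon$-shadow $c$ form a non-empty compact $f^m$-invariant set. This set contains a recurrent point, so it meets $\Omega(f)$, and it does so in exactly one point $p(c)$. By uniqueness, $p\circ\sigma=f\circ p$.

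Let $x$ be an eventually periodic $\delta$-pseudo orbit which is $\epsilon$-shadowed by $z$, and let $m$ be a common period of $x^-$ and $x^+$. Every accumulation point of $f^{nm}(z)$ as $n\to\pm\infty$ lies in $\Omega(f)$ and $\epsilon$-shadows $x^\pm$, so it equals $p(x^\pm)$. Thus $z\in W^u(p(x^-))\cap W^s(p(x^+))$. Hence $f$ has the heteroclinic shadowing property, and Theorem 1.2 applies.
\end{proof}

\section{Examples}

This section is devoted to Theorem 1.3. We start with a criterion for the stability of an iterate.

\begin{lem}
Let $f\in\HH(X)$ and $n\ge1$. Suppose that for each $\epsilon>0$ there are $\delta>0$ and a continuous $r:P(f,\delta)\to X$ such that $r\circ\sigma^n=f^n\circ r$ and $d(r(x),x_0)\le\epsilon$ for all $x$. Then $f^n$ is topologically stable.
\end{lem}

\begin{proof}
Let $D(f^n,g)<\delta$. For $a\in X$, put $x(a)_{jn+l}=f^l(g^j(a))$, where $j\in\Z$ and $0\le l<n$. Then $x(a)\in P(f,\delta)$ depends continuously on $a$, and $x(g(a))=\sigma^n(x(a))$. So $h(a)=r(x(a))$ satisfies $h\circ g=f^n\circ h$ and $d_{C^0}(h,id_X)\le\epsilon$.
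\end{proof}

Let $f$ be a topologically stable homeomorphism of a Cantor space. By Theorem 1.1, we may apply Theorem 1.2 (2) to $Y=P(f,\delta)$, $g=\sigma$, and $\phi(x)=x_0$. Lemma 5.1 then shows that all positive iterates of $f$ are topologically stable. Applying this to each stable iterate of an arbitrary homeomorphism, we obtain the first assertion of Theorem 1.3.

Now fix $A\subset\N$ closed under taking multiples. The properties (1)--(4) are conjugacy invariants, so it suffices to realize them on one Cantor space.

\subsection*{\it 1. The space $X$ and the map $f$}

Let $s,v\in\{0,1\}^\Z$. We say that $k\ge1$ is {\em active at time $i$} for $s$ if $l\le i<l'$ for two consecutive positions $l<l'$ of the symbol $1$ in $s$ with $l'-l\in\{2k,2k+1\}$. For a finite set $J\subset\N$, define $\chi_J(v,i)\in\Z/2\Z$ by
\[\chi_J(v,i)=\big|\{j\in J:v_{[i,i+j+1]}=10^j1\}\big|\pmod 2.\]
This is a linear function of $J$, when sets are added by symmetric difference.

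Let $K_k$ be the disjoint union of the following {\em blocks}:
\begin{itemize}
\item a copy $Z_J$ of $\Z/2\Z$ for each non-empty $J\subset\{1,\dots,k\}$;
\item a copy of $\Z/a\Z$ for each $a\in A$ with $a\le k$.
\end{itemize}
Let $\lambda_{v,i}$ be the permutation of $K_k$ which adds $\chi_J(v,i)$ on each $Z_J$ and adds $1$ on each $\Z/a\Z$. A sequence $y\in K_k^\Z$ {\em follows} $v$ if $y_{i+1}=\lambda_{v,i}(y_i)$ for all $i$. Such a sequence is determined by any one of its terms, which may be prescribed freely.

Let $X$ be the set of all $(s,v,y^1,y^2,\dots)$, with $s,v\in\{0,1\}^\Z$ and $y^k\in K_k^\Z$, such that
\begin{equation}\label{rule}
y^k_{i+1}=\lambda_{v,i}(y^k_i)\quad\text{whenever $k$ is active at time $i$ for $s$}.
\end{equation}
We call $y^k$ the {\em $k$-th level}. For given $k$ and $i$, the condition \eqref{rule} involves only times within $2k+1$ of $i$. With the product topology, $X$ is therefore a zero-dimensional compact metrizable space. Fix a metric on it, and let $f\in\HH(X)$ shift all the sequences simultaneously.

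Put $\pi_m(s,v,y^1,y^2,\dots)=(s,v,y^1,\dots,y^m)$. Any level can be filled with a sequence following $v$, so $\pi_m(X)$ consists of all the tuples which satisfy \eqref{rule} for $k\le m$.

\subsection*{\it 2. Proof of (1)}

Let $x,x'\in X$ and $m,w\ge1$, and let $t$ be large. We find a point whose image under $\pi_m$ agrees with $\pi_m(x)$ on $[-w,w]$ and with $\pi_m(f^{-t}(x'))$ on $[t-w,t+w]$. Enlarge both intervals by $2m+1$ on each side. Copy $s$ and $v$ from $x$ and $f^{-t}(x')$ on the respective enlarged intervals, and let them be $0$ elsewhere. Then no $k\le m$ is active at time $\lfloor t/2\rfloor$. For $k\le m$, copy $y^k$ on the two original intervals, and extend it by imposing $y^k_{i+1}=\lambda_{v,i}(y^k_i)$ at all the remaining transitions except $i=\lfloor t/2\rfloor$. For $k>m$, let $y^k$ follow $v$. This gives the required point of $X$.

Thus $f$ is topologically mixing. As $X$ has more than one point, it has no isolated point, and so it is a Cantor space.

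\subsection*{\it 3. Proof of (2)}

Given $\epsilon>0$, take any $m$ so large that two points are within $\epsilon$ whenever their images under $\pi_m$ agree on $[-m,m]$. Take $\delta>0$ such that the images of any two points within $\delta$ agree on $[-2m-1,2m+1]$. For $x\in P(f,\delta)$, define
\[\xi(x)_i=\pi_m(x_i)_0\qquad(i\in\Z).\]
The map $\xi$ is continuous and commutes with the shifts. For $|j|\le2m+1$, we have $\pi_m(x_i)_{j+1}=\pi_m(x_{i+1})_j$, and hence $\pi_m(x_i)_j=\xi(x)_{i+j}$. It follows that $\xi(x)\in\pi_m(X)$, and that
\begin{equation}\label{lift}
\text{every $z\in X$ with $\pi_m(z)=\xi(x)$ $\epsilon$-shadows $x$.}
\end{equation}
Let $v(x)$ be the $v$-component of $\xi(x)$. Complete $\xi(x)$ by taking, for each $k>m$, the sequence which follows $v(x)$ and has a fixed term at time $0$. This gives a shadowing point depending continuously on $x$.

\subsection*{\it 4. Proof of (3)}

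Given $\epsilon$ and $N$, take $m\ge3N$ and $\delta$ as above. Let $\A$ consist of at most $N$ eventually periodic $\delta$-pseudo orbits. Choose a representative of each $\sigma$-orbit in $T(\A)$. There are at most $2N$ of them.

Fix $k>m$. For each $x\in\A$, choose $a_x<0<b_x$ such that $\sigma^{a_x}(x^-)$ and $\sigma^{b_x}(x^+)$ are representatives, $x_i=x^-_i$ for $i\le a_x+k+1$, and $x_i=x^+_i$ for $i\ge b_x$. Consider the equations
\[\sum_{0\le i<l(c)}\chi_J(v(c),i)=0,\qquad\sum_{a_x\le i<b_x}\chi_J(v(x),i)=0,\]
where $c$ runs over the representatives, $l(c)$ is the least period of $c$, and $x$ runs over $\A$. These are at most $3N<k$ homogeneous linear equations over $\Z/2\Z$ in the unknown $J\subset\{1,\dots,k\}$. Fix a non-empty solution $J$.

For a representative $c$, let $y^k(c)$ be the sequence in $Z_J$ which follows $v(c)$ and vanishes at time $0$. It has period $l(c)$ by the first equation. So $y^k(\sigma^i(c))=\sigma^i(y^k(c))$ defines $y^k$ consistently on $T(\A)$. For $x\in\A$, let $\tilde y^k(x)$ be the sequence in $Z_J$ which follows $v(x)$ and vanishes at time $a_x$. By the second equation, it also vanishes at time $b_x$. Therefore it agrees with $y^k(x^-)$ up to time $a_x$, and with $y^k(x^+)$ from time $b_x$ on.

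Having done this for every $k>m$, put
\[p(c)=(\xi(c),(y^k(c))_{k>m}),\qquad z^x=(\xi(x),(\tilde y^k(x))_{k>m}).\]
Then $p\circ\sigma=f\circ p$, and $z^x$ $\epsilon$-shadows $x$ by \eqref{lift}. Each component of $z^x$ agrees with that of $p(x^-)$ in the far past, and with that of $p(x^+)$ in the far future. Hence $z^x\in W^u(p(x^-))\cap W^s(p(x^+))$.

\subsection*{\it 5. Proof of (4)}

Let $n\in A$. Given $\epsilon$, take $m\ge n$ and $\delta$ as in the proof of (2). Complete $\xi(x)$ to a point $r(x)\in X$ by putting $y^k_i=i\bmod n$ in the block $\Z/n\Z$, for all $k>m$. Then $r$ is continuous and $r\circ\sigma^n=f^n\circ r$. By \eqref{lift} and Lemma 5.1, $n\in S(f)$.

Conversely, let $n\in S(f)$. Take $\epsilon>0$ such that any two points within $\epsilon$ have the same $s_i$ and $v_i$ for $0\le i<n$. By Theorem 1.1, the condition (2) of Theorem 1.2 holds for $f^n$; let $\delta$ correspond to $\epsilon$. Let $S_k$ be the subshift of all bi-infinite concatenations of $10^{2k-1}$ and $10^{2k}$, and put $Y=S_k\times\{0,1\}^\Z$. Since $2k$ and $2k+1$ are coprime, the shift on $Y$ is mixing. For $s\in S_k$, the integer $k$ is active at all times, and no other integer is ever active.

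Define $\phi:Y\to X$ by $\phi(s,v)=(s,v,y^1,y^2,\dots)$, where $y^j$ is a fixed constant sequence for $j\ne k$, and $y^k$ follows $v$ and has a fixed term at time $0$. The maps $f^n\circ\phi$ and $\phi\circ\sigma^n$ differ at most in the $k$-th level. So if $k$ is large, $\phi$ is a $\delta$-equivariant map from $(Y,\sigma^n)$ to $(X,f^n)$. For such $k$, we get a continuous $h:Y\to X$ with $h\circ\sigma^n=f^n\circ h$ and $d_{C^0}(h,\phi)\le\epsilon$.

By the choice of $\epsilon$ and equivariance, the first two components of $h(s,v)$ are $s$ and $v$. Hence its $k$-th level follows $v$. Let $c(s,v)\in K_k$ be the term of this level at time $0$. The block containing $c(s,v)$ is a locally constant $\sigma^n$-invariant function on $Y$, so it is constant by mixing.

Assume that this block is $Z_J$. Then for all $l\ge1$,
\[c(\sigma^{ln}(s,v))-c(\sigma^{-ln}(s,v))=\sum_{-ln\le i<ln}\chi_J(v,i).\]
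Fix $s\in S_k$ and $j\in J$. Let $v$ be the zero sequence, and let $v'$ have the symbol $1$ exactly at the times $0$ and $j+1$. For large $l$, the left-hand side is the same for $v$ and $v'$, because $c$ is locally constant. But the right-hand side is $0$ for $v$ and $1$ for $v'$, a contradiction.

Hence the block is $\Z/a\Z$ for some $a\in A$, and $c\circ\sigma^n=c+n$. Then $c$ is $\sigma^{an}$-invariant, so it is constant by mixing. Thus $a$ divides $n$, and $n\in A$. This completes the proof of Theorem 1.3.

\section{Proof of Theorem 1.4 and Corollary 1.3}

In this section, $X$ is a Cantor space. We first describe the perturbations that we use. A subset of $X$ is {\em $\delta$-dense} if every point of $X$ is within $\delta$ of one of its points.

\begin{lem}
For $f\in\HH(X)$ and $\beta>0$, there is $\delta>0$ with the following property. If $Y$ is a Cantor space, $g\in\HH(Y)$, and there is a $\delta$-equivariant $\phi:Y\to X$ with $\delta$-dense image, then $g$ is conjugate to some $g'\in\HH(X)$ with $D(f,g')<\beta$.
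\end{lem}

\begin{proof}
Take $\gamma>0$ such that $d_{C^0}(f,g')\le3\gamma$ implies $D(f,g')<\beta$. Partition $X$ into finitely many non-empty clopen sets $B$ such that $B$ and $f(B)$ have diameter at most $\gamma$. Let $0<\delta<\gamma$ be less than the distance between any two of these sets. Each $\phi^{-1}(B)$ is non-empty and clopen, so it is homeomorphic to $B$. Hence there is a homeomorphism $\iota:Y\to X$ with $\iota(\phi^{-1}(B))=B$ for all $B$. We have
\[d_{C^0}(\iota\circ g,f\circ\iota)\le d_{C^0}(\iota,\phi)+d_{C^0}(\phi\circ g,f\circ\phi)+d_{C^0}(f\circ\phi,f\circ\iota)\le3\gamma,\]
so $g'=\iota\circ g\circ\iota^{-1}$ is as required.
\end{proof}

The following model systems are related to the spirals of Akin, Glasner, and Weiss \cite{AGW}. Let $\tau$ be a permutation of a finite set $V$. Let $(a_j,b_j)\in V\times V$, $1\le j\le k$, be pairs such that every $\tau$-orbit contains some $a_j$ or $b_j$, where $k\ge1$. With $C$ the Cantor set, put
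\[Y=V\sqcup(\{1,\dots,k\}\times\Z\times C).\]
The second part is open and carries the product topology. A neighborhood base at $v\in V$ is given by the sets
\[\{v\}\cup\{(j,n,c):n\ge N,\ \tau^n(b_j)=v\}\cup\{(j,n,c):n\le-N,\ \tau^n(a_j)=v\},\]
where $N\ge1$. Then $Y$ is a Cantor space. Define $g\in\HH(Y)$ by $g|_V=\tau$ and $g(j,n,c)=(j,n+1,c)$.

We call $(Y,g)$ a {\em network}, and $\{j\}\times\Z\times C$ its $j$-th {\em tube}, with {\em ends} $a_j$ and $b_j$. Note that
\[(j,n,c)\in W^u(\tau^n(a_j))\cap W^s(\tau^n(b_j)),\]
and the convergence is uniform in $c$. Let $V^-$ and $V^+$ be the unions of the orbits of the $a_j$ and of the $b_j$, respectively. If they are disjoint, then $g$ is a source-sink homeomorphism, with sources $V^-$ and sinks $V^+$. In that case the edges of $\Gamma(g)$ are the pairs $(\tau^n(a_j),\tau^n(b_j))$.

\begin{lem}
For $f\in\HH(X)$ and $\delta>0$, there is a network with $V^-\cap V^+=\emptyset$ which admits a $\delta$-equivariant map to $X$ with $\delta$-dense image.
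\end{lem}

\begin{proof}
By Lemma 2.1 (1), there are eventually periodic $\delta$-pseudo orbits $x^1,\dots,x^k$ such that $\{x^1_0,\dots,x^k_0\}$ is $\delta$-dense. Let $V^-$ and $V^+$ be disjoint copies of the sets of shifts of the $(x^j)^-$ and of the $(x^j)^+$. Put $\tau=\sigma$, $a_j=(x^j)^-$, and $b_j=(x^j)^+$. The required map is given by $\phi(v)=v_0$ and $\phi(j,n,c)=x^j_n$.
\end{proof}

Next, we record the structure of a source-sink homeomorphism. We write $\Omega^-$ and $\Omega^+$ for its sets of sources and sinks.

\begin{lem}
Let $f\in\HH(X)$ be a source-sink homeomorphism. Then $\Omega^-\cap\Omega^+=\emptyset$, and the following hold.
\begin{itemize}
\item[(1)] There are locally constant maps $\omega:X\setminus\Omega^-\to\Omega^+$ and $\alpha:X\setminus\Omega^+\to\Omega^-$, commuting with $f$, such that
\[d(f^n(x),f^n(\omega(x)))\to0\quad\text{and}\quad d(f^{-n}(x),f^{-n}(\alpha(x)))\to0\]
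as $n\to\infty$, uniformly on compact subsets of their domains.
\item[(2)] There is a clopen set $U$ with $\Omega^+\subset f(U)\subset U\subset X\setminus\Omega^-$. The clopen set $K=U\setminus f(U)$ misses $\Omega(f)$ and meets every other orbit exactly once.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that a point $q$ of period $m$ is both a source and a sink, and take a neighborhood $B$ as in both definitions. For large $n$, we have $f^{-nm}(B)\subset B$, that is, $B\subset f^{nm}(B)$. The diameter of the last set tends to $0$. So $q$ is isolated, which is impossible.

(1) Let $x\notin\Omega^-$. Its forward orbit accumulates at some $q\in\Omega(f)$, say $f^{n_l}(x)\to q$ with $n_l\to\infty$. If $q$ were a source, then $d(x,f^{-n_l}(q))\to0$, and so $x\in\Omega^-$. Hence $q$ is a sink. For large $l$, the sink $\omega(x)=f^{-n_l}(q)$ satisfies $d(f^n(x'),f^n(\omega(x)))\to0$, uniformly for $x'$ near $x$. Since the stable sets of distinct periodic points are disjoint, the assertions on $\omega$ follow. For $\alpha$, use $f^{-1}$.

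(2) Take a clopen $B$ with $\Omega^+\subset B\subset X\setminus\Omega^-$. By (1), $f^n(B)\subset B$ for all large $n$. So $U=\bigcup_{n\ge0}f^n(B)$ is clopen, and it satisfies the stated inclusions. An orbit outside $\Omega(f)$ lies outside $U$ in the far past and inside $U$ in the far future. It meets $K$ exactly at the time when it enters $U$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
The implication (1)$\Rightarrow$(2) is immediate.

\smallskip
(2)$\Rightarrow$(3). By Lemma 6.1, there is $\delta>0$ with the following property.
\begin{itemize}
\item[($*$)] $f$ is a factor of every homeomorphism of a Cantor space which admits a $\delta$-equivariant map to $X$ with $\delta$-dense image.
\end{itemize}
By Lemma 6.2, $f$ is a factor of a network. Among all networks which factor onto $f$, with or without $V^-\cap V^+=\emptyset$, take one with the least number $k$ of tubes. Let $\pi:Y\to X$ be the factor map. Every point of $X$ lies in $W^s(\pi(v))$ for some $v\in V$, so the set of periodic points of $f$ is the finite set $\pi(V)$.

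We claim that $\pi(V^-)\cap\pi(V^+)=\emptyset$. Otherwise $\pi(b_i)$ and $\pi(a_j)$ lie on the same periodic orbit for some $i$ and $j$. Then we can take $N,N'\ge1$, both arbitrarily large, with $f^N(\pi(b_i))=f^{-N'}(\pi(a_j))$. We take them so large that
\begin{equation}\label{jump}
d(\pi(i,N,c),\pi(j,-N',c))\le\delta\quad\text{for all $c\in C$},
\end{equation}
and that the set
\begin{equation}\label{dense}
\{\pi(l,n,c):1\le l\le k,\ -N'\le n<N,\ c\in C\}
\end{equation}
is $\delta$-dense. The latter is possible because the union of the tubes is dense in $Y$.

Suppose that $i\ne j$. Replace the $i$-th and the $j$-th tubes by a single tube, labeled $0$, with ends $a_i$ and $\tau^{-N-N'}(b_j)$. Discard the $\tau$-orbits which no longer contain an end. On the resulting network, define
\[\phi(0,n,c)=\begin{cases}\pi(i,n,c)&\text{if $n<N$},\\ \pi(j,n-N-N',c)&\text{if $n\ge N$},\end{cases}\]
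and let $\phi=\pi$ elsewhere. By the choice of the ends, $\phi$ is continuous. It is $\delta$-equivariant by \eqref{jump}, and its image contains the set \eqref{dense}. By ($*$), $f$ is a factor of a network with $k-1$ tubes, a contradiction.

Suppose that $i=j$. Remove the $i$-th tube and the $\tau$-orbits which no longer contain an end. What remains is a network $Y'$ with $k-1$ tubes, or $Y'=\emptyset$. Let
\[Z=\{-N',\dots,N-1\}\times C,\]
with the homeomorphism which adds $1$ cyclically to the first coordinate. Define $\phi:Y'\sqcup Z\to X$ by $\phi=\pi$ on $Y'$ and $\phi(n,c)=\pi(i,n,c)$ on $Z$. As before, ($*$) applies and gives a factor map $\pi':Y'\sqcup Z\to X$. The set $\pi'(Z)$ consists of periodic points, so it is finite. Its complement is dense in $X$ and is contained in the compact set $\pi'(Y')$. Thus $\pi'(Y')=X$, again a contradiction. The claim is proved.

In particular, $V^-\cap V^+=\emptyset$, so the points of $V^+$ are sinks of the network. Let $q\in\pi(V^+)$. Every point of $Y\setminus V^+$ is mapped into $W^u(\pi(v))$ for some $v\in V^-$, and this set does not contain $q$, by the claim. Hence $\pi^{-1}(q)\subset V^+$. For each $v\in\pi^{-1}(q)$, take an open neighborhood as in the definition of a sink, and let $B$ be their union. Then $X\setminus\pi(Y\setminus B)$ is a neighborhood of $q$ contained in $\pi(B)$. By the uniform continuity of $\pi$, $q$ is a sink of $f$. Likewise, the points of $\pi(V^-)$ are sources.

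Finally, a non-periodic point of $X$ is the image of a point of a tube, so it lies in the stable set of a sink. The iterates of one of its neighborhoods then approach the orbit of that sink uniformly, and so the point is wandering. Thus $\Omega(f)=\pi(V)$, and (3) holds.

\smallskip
(3)$\Rightarrow$(1). We use the notation of Lemma 6.3. Given $\epsilon>0$, take $N\ge1$ so large that the clopen sets
\[B^+=f^N(U),\qquad B^-=f^{-N}(X\setminus f(U))\]
satisfy $d(x,\omega(x))<\epsilon/2$ on $B^+$ and $d(x,\alpha(x))<\epsilon/2$ on $B^-$. Since all the sets involved are clopen and $\alpha,\omega$ are locally constant, every $g$ close enough to $f$ has the following properties.
\begin{itemize}
\item[(a)] $g^n(U)=f^n(U)$ and $d_{C^0}(g^n,f^n)<\epsilon$ for $|n|\le N$.
\item[(b)] $\omega\circ g=f\circ\omega$ on $B^+$, and $\alpha\circ g^{-1}=f^{-1}\circ\alpha$ on $B^-$.
\item[(c)] $\omega\circ g^N=f^N\circ\omega$ and $\alpha\circ g^{-N}=f^{-N}\circ\alpha$ on $K$.
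\end{itemize}
By (a), the sets $g^n(U)$ decrease with $n$, and $K=U\setminus g(U)$. Also $g(B^+)\subset B^+$ and $g^{-1}(B^-)\subset B^-$. The space $X$ is the disjoint union of the clopen sets $g^n(K)$, $n\in\Z$, and the $g$-invariant sets
\[\Lambda^+=\bigcap_{n\in\Z}g^n(U)\subset B^+,\qquad\Lambda^-=X\setminus\bigcup_{n\in\Z}g^n(U)\subset B^-.\]
Define $h=f^n\circ g^{-n}$ on $g^n(K)$, $h=\omega$ on $\Lambda^+$, and $h=\alpha$ on $\Lambda^-$. By (b), $h\circ g=f\circ h$.

For $x\in K$ and $n\ge N$, (b) and (c) give $\omega(g^n(x))=\omega(f^n(x))$. Therefore
\[d(h(g^n(x)),\omega(g^n(x)))=d(f^n(x),\omega(f^n(x))).\]
This quantity is less than $\epsilon/2$, and tends to $0$ as $n\to\infty$, uniformly in $x\in K$. The first fact gives $d(h(y),y)<\epsilon$ for $y\in B^+$. The second shows that $h$ is continuous at the points of $\Lambda^+$, since each $g^n(U)$ is a neighborhood of $\Lambda^+$. The same argument applies to $B^-$ and $\Lambda^-$. On
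\[X\setminus(B^+\cup B^-)=\bigcup_{|n|<N}g^n(K),\]
we have $d(h(y),y)<\epsilon$ by (a). Thus $h$ is continuous and $d_{C^0}(h,id_X)<\epsilon$. Its image contains the dense set $\bigcup_nf^n(K)=X\setminus\Omega(f)$, so $h$ is surjective.

\smallskip
It remains to prove the classification. Let $f$ be a source-sink homeomorphism. The edges of $\Gamma(f)$ are the pairs $(\alpha(x),\omega(x))$ with $x\notin\Omega(f)$. Since $X$ is perfect, no vertex is isolated, so $\Gamma(f)$ is a diagram. Its isomorphism class is clearly a conjugacy invariant.

Choose representatives $(a_j,b_j)$, $1\le j\le k$, of the orbits of edges, and form the network $Y$ with these ends, $V=\Omega(f)$, and $\tau=f|_V$. Partition $K$ into clopen sets according to the value of $(\alpha,\omega)$. Move each piece by an iterate of $f$ so that this value becomes one of the representatives. We obtain non-empty clopen sets $K_1,\dots,K_k$, with $(\alpha,\omega)=(a_j,b_j)$ on $K_j$, whose union meets every non-periodic orbit exactly once. Take homeomorphisms $\kappa_j:C\to K_j$. The map $Y\to X$ which is the identity on $V$ and sends $(j,n,c)$ to $f^n(\kappa_j(c))$ is a bijection commuting with the dynamics. It is continuous by Lemma 6.3 (1), so it is a conjugacy.

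The network $Y$ was built from $\Gamma(f)$ and an arbitrary choice of representatives. Hence source-sink homeomorphisms with isomorphic diagrams are conjugate. Finally, the network built in this way from any given diagram is a source-sink homeomorphism of a Cantor space with that diagram.
\end{proof}

\begin{proof}[Proof of Corollary 1.3]
By Lemmas 6.1 and 6.2, the source-sink homeomorphisms are dense in $\HH(X)$. There are countably many diagrams up to isomorphism, so the first assertion follows from Theorem 1.4.

Let $(Y,g)$ be the network with one tube whose ends are two distinct fixed points $a$ and $b$. It is topologically stable by Theorem 1.4, so it has the shadowing property by Theorem 1.1 and Lemma 2.1. The homeomorphism $g\times g$ of the Cantor space $Y\times Y$ then has the shadowing property, and its non-wandering set is $\{a,b\}^2$. It is topologically stable by Corollary 1.2. The fixed point $(a,b)$ is neither a source nor a sink, so $g\times g$ is not s-topologically stable.
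\end{proof}

\begin{thebibliography}{AGW}

\bibitem[AGW]{AGW} E. Akin, E. Glasner, and B. Weiss, {\em Generically there is but one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. {\bf 360} (2008), 3613--3630.

\bibitem[A]{A} A. Artigue, {\em Shadowing maps}, arXiv:2504.00171.

\bibitem[GM]{GM} C. Good and J. Meddaugh, {\em Shifts of finite type as fundamental objects in the theory of shadowing}, Invent. Math. {\bf 220} (2020), 715--736.

\bibitem[K]{K} N. Kawaguchi, {\em On the topological stability and shadowing in zero-dimensional spaces}, arXiv:1805.10098.

\bibitem[Kr]{Kr} W. Krieger, {\em On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 195--202.

\bibitem[L]{L} K. Lee, {\em Continuous inverse shadowing and hyperbolicity}, Bull. Austral. Math. Soc. {\bf 67} (2003), 15--26.

\bibitem[PS]{PS} R. Pavlov and S. Schmieding, {\em On the structure of generic subshifts}, arXiv:2203.15159.

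\bibitem[S]{S} V. Salo, {\em Von Neumann regularity, split epicness and elementary cellular automata}, arXiv:1804.03913.

\bibitem[ST]{ST} V. Salo and I. T\"orm\"a, {\em Category theory of symbolic dynamics}, Theoret. Comput. Sci. {\bf 567} (2015), 21--45.

\bibitem[W]{W} P. Walters, {\em On the pseudo orbit tracing property and its relationship to stability}, in: The structure of attractors in dynamical systems, Lecture Notes in Math. {\bf 668}, Springer, Berlin, 1978, 231--244.

\end{thebibliography}

\end{document}
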